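# A tangent-line proof of the risk bounds for α-variational inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang, Pati and Bhattacharya bound the Bayes risk of the α-variational posterior by the value of the variational objective. We prove their main theorem by averaging the inequality $\log x\le x-1$ and applying Markov's inequality once. The proof uses no variational formula, Gibbs measure or Jensen inequality, and it treats parameters and latent variables in the same line. That line also proves their theorem for $\alpha=1$, which previously had a separate and much longer proof. No hypothesis is added and no constant is lost.

## 1. Setting and statements

Theorem numbers in [1] refer to its arXiv version.

**Model.** The whole sample $Y$, of size $n$, has density $p_*$ with respect to a measure $\nu$. We write $\mathbb P,\mathbb E$ for probability and expectation under $p_*$. No independence is assumed.

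Under the parameter $\theta$, the sample has density $p_\theta$, with expectation $\mathbb E_\theta$. Given $Y$, the latent variable has conditional density $m_\theta(s)$ with respect to a measure $\lambda$. A model without latent variables has a one-point latent space. The prior is $\Pi$.

All measures are σ-finite, all densities are finite and jointly measurable, and $0\cdot\infty=0$. Put
$$
L_\theta=\frac{p_\theta(Y)}{p_*(Y)},\qquad
D_\alpha(\theta)=\frac1{\alpha-1}\log\int p_\theta^\alpha\,p_*^{1-\alpha}\,d\nu\quad(0<\alpha<1).
$$
This definition of the Rényi divergence says exactly that
$$
\mathbb E L_\theta^\alpha=e^{-(1-\alpha)D_\alpha(\theta)}.\tag{1}
$$

**Objective.** A *pair* $(Q,U)$ consists of probability measures $dQ=q\,d\Pi$ on the parameter and $dU=u\,d\lambda$ on the latent variable. Both may depend on $Y$. For $0<\alpha\le1$, the objective of [1] is
$$
\Psi_\alpha(Q,U)=-\int\log L_\theta\,dQ+\Delta+\frac1\alpha\,\mathrm{KL}(Q\|\Pi),
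\qquad \Delta=\iint\log\frac{u}{m_\theta}\,dU\,dQ .
$$
The term $\Delta$ is called the Jensen gap in [1]. Collecting the three terms gives
$$
\alpha\Psi_\alpha(Q,U)=\iint\psi\,dU\,dQ,\qquad
\psi=\log\frac{q}{L_\theta^\alpha}+\alpha\log\frac{u}{m_\theta}.\tag{2}
$$
If the three-term sum is ambiguous, we take (2) as the definition, with value $+\infty$ when the positive part of $\psi$ is not integrable. The α-VB solution $(\widehat Q,\widehat U)$ minimizes $\Psi_\alpha$ over an arbitrary family $\Gamma$ of pairs.

**Theorem A** (the main theorem, [1, Theorem 3.1]). *Let $\alpha,\zeta\in(0,1)$. With probability at least $1-\zeta$, for all $(Q,U)\in\Gamma$,*
$$
\int\frac1nD_\alpha\,d\widehat Q\le\frac{\alpha}{n(1-\alpha)}\Psi_\alpha(Q,U)+\frac{\log(1/\zeta)}{n(1-\alpha)}.
$$

For $\alpha=1$, fix a measurable loss $r(\theta)\in[0,\infty)$. The following hypothesis is taken from [1].

**Assumption T.** There are $c,\varepsilon_n>0$ such that, for every $\varepsilon\ge\varepsilon_n$, some set $F_\varepsilon$ and some test $\phi_\varepsilon(Y)\in[0,1]$ satisfy
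$$
\Pi(F_\varepsilon^c)\le e^{-cn\varepsilon^2},\qquad
\mathbb E\phi_\varepsilon\le e^{-cn\varepsilon_n^2},
$$
$$
\mathbb E_\theta(1-\phi_\varepsilon)\le e^{-cn\,r(\theta)}\quad\text{whenever }\theta\in F_\varepsilon\text{ and }r(\theta)\ge\varepsilon^2 .
$$

Write $\delta=e^{-cn\varepsilon_n^2/2}$ and $\mathrm{kl}(a,b)=a\log\frac ab+(1-a)\log\frac{1-a}{1-b}$.

**Theorem B** ([1, Theorem 3.5]). *Let $\alpha=1$, assume T, and fix $\varepsilon\ge\varepsilon_n$. With probability at least $1-\delta-\delta^2$, for all $(Q,U)\in\Gamma$,*
$$
\mathrm{kl}\big(\widehat Q(F_\varepsilon^c),\Pi(F_\varepsilon^c)\big)
+cn\int_{F_\varepsilon\cap\{r\ge\varepsilon^2\}}r\,d\widehat Q
\le\Psi_1(Q,U)+\frac{cn\varepsilon_n^2}{2}+\log2 .
$$

The probability stated in [1] is the smaller number $1-2\delta$.

## 2. Earlier proofs and what is new

**Theorem A.** The proof in [1] bounds an exponential moment by Jensen's inequality. It then applies the Donsker–Varadhan formula on the joint space of parameters and latent variables.

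The simplest earlier route I know is shorter than that. It has three steps.

1. Discard $\Delta$, which is nonnegative by Jensen's inequality.
2. Establish the Donsker–Varadhan inequality $\int f\,dQ-\mathrm{KL}(Q\|\Pi)\le\log\int e^f d\Pi$. This takes a second use of Jensen's inequality, directly or through a normalized Gibbs measure.
3. Control $\int e^f d\Pi$ by Tonelli's theorem and Markov's inequality.

Steps 2 and 3 are the standard PAC-Bayes argument. They appear in Zhang [2, Proposition 2.1 and Theorem 2.1], who extends work of Barron and Cover [3]. They were applied to fractional posteriors in [4], and to their variational approximations by Alquier and Ridgway [5, Theorem 2.1].

**Theorem B.** The proof in [1] conditions both $\Pi$ and $\widehat Q$ on the sieve $F_\varepsilon$ and on its complement. It uses the variational formula twice and Markov's inequality three times. It then solves a self-bounding inequality to remove the test, and recombines the pieces by the chain rule for KL. I know no shorter proof of this statement. The related results in [6] and [7] also use the variational formula.

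**What is new.** The contribution is the proof, which rests on two observations.

- Once the confidence level is absorbed into the loss, only the *sign* of $\log Z$ matters, where $Z=\int e^f d\Pi$. Since $Z-1$ has the same sign, a tangent line loses nothing. Steps 1 and 2 then collapse into one inequality between numbers, (3) below.
- The term $\mathrm{kl}$ in Theorem B can be absorbed into the loss too, at the price of exactly the $\log 2$ already in the statement. This removes the conditioning and the chain rule.

For Theorem A the saving is small in length, because the earlier route is already short. What disappears is every auxiliary lemma about relative entropy. For Theorem B most of the proof disappears. Section 6 also removes a logarithmic factor from [1, Theorem 3.6].

The individual ingredients are classical. Bounding a logarithm by its tangent is the textbook proof of Gibbs' inequality. It also gives the linearized lower bound for KL of Nguyen, Wainwright and Jordan [8], and bounds of that type are used in PAC-Bayes theory [9, 10]. Step 3 is kept from the earlier proofs. Splitting according to a test is standard in posterior contraction theory [11].

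## 3. Proof of Theorem A

Set
$$
\rho(\theta)=(1-\alpha)D_\alpha(\theta)+\log\zeta,\qquad Z=\int e^{\rho}L_\theta^\alpha\,d\Pi .
$$
By (1) and Tonelli's theorem, $\mathbb EZ\le\zeta$. By Markov's inequality, $Z\le1$ with probability at least $1-\zeta$.

For any pair, the inequality $\log x\le x-1$ gives, wherever $q,u>0$,
$$
\rho-\psi=\log\frac{e^{\rho}L_\theta^\alpha}{q}+\alpha\log\frac{m_\theta}{u}
\;\le\;\Big(\frac{e^{\rho}L_\theta^\alpha}{q}-1\Big)+\alpha\Big(\frac{m_\theta}{u}-1\Big).\tag{3}
$$
Integrate against $q\,u\,d\Pi\,d\lambda$. The denominators cancel, so the two brackets integrate to at most $Z-1$ and $0$. Hence, by (2),
$$
Z\le1\quad\Longrightarrow\quad\int\rho\,dQ\le\alpha\Psi_\alpha(Q,U)\ \text{ for every pair }(Q,U).\tag{4}
$$
Apply (4) to $(\widehat Q,\widehat U)$, use its minimality in $\Gamma$, and divide by $n(1-\alpha)$. ∎

**Infinite values.** To include these, read (3) as "$\rho\le\psi+{}$the right side of (3)". In this form it is trivially true in the degenerate cases. If $L_\theta m_\theta=0$, then $\psi=\infty$. If $\rho=\infty$ and $L_\theta>0$, then the first bracket is infinite. On $\{Z\le1\}$ both brackets are integrable and $\rho$ is bounded below. So the negative part of $\psi$ is integrable, and the integration is valid.

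**Scope of (4).** The derivation of (4) did not use the form of $\rho$ or the restriction $\alpha<1$. It holds for every $\alpha\in(0,1]$ and every measurable $\rho$ bounded below, with $Z=\int e^\rho L_\theta^\alpha\,d\Pi$.

The event $\{Z\le1\}$ does not involve the pair, so no measurable choice of minimizer is needed. For the same reason, (4) applies to the minimizer of any surrogate objective $\bar\Psi\ge\Psi_\alpha$. This gives Theorem A with $\bar\Psi$ in place of $\Psi_\alpha$, which is [1, Theorem 3.7].

## 4. Proof of Theorem B

Write $F=F_\varepsilon$ and $\phi=\phi_\varepsilon$, and let $h=cn\,r\,\mathbf 1_{F\cap\{r\ge\varepsilon^2\}}$. Let $k=1/\Pi(F)$ on $F$ and $k=1/\Pi(F^c)$ on $F^c$. If either set is $\Pi$-null, put $k=1$ there. Then
$$
\int k\,d\Pi\le2,\qquad \mathrm{kl}\big(Q(F^c),\Pi(F^c)\big)\le\int\log k\,dQ ,\tag{5}
$$
where the second inequality holds because $Q(F),Q(F^c)\le1$.

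Take $\alpha=1$ and $\rho=h+\log k+\log(\delta/2)$. By Assumption T, for every $\theta$,
$$
\mathbb E[(1-\phi)L_\theta]\le\mathbb E_\theta(1-\phi)\le e^{-h(\theta)} .
$$
Tonelli's theorem therefore gives $\mathbb E[(1-\phi)Z]\le\frac\delta2\int k\,d\Pi\le\delta$. Since $\mathbf 1\{Z>1\}\le\phi+(1-\phi)Z$,
$$
\mathbb P(Z>1)\le\mathbb E\phi+\mathbb E[(1-\phi)Z],\tag{6}
$$
and this is at most $\delta^2+\delta$. On $\{Z\le1\}$, (4) reads
$$
\int\log k\,d\widehat Q+\int h\,d\widehat Q\le\Psi_1(\widehat Q,\widehat U)+\log(2/\delta).
$$
Now use (5), minimality, and $\log(2/\delta)=cn\varepsilon_n^2/2+\log2$. ∎

## 5. Both steps are visible in the theorem

The proof of Theorem A has one probabilistic step and one convexity step. Each corresponds to a classical inequality that the theorem contains as a special case, already without latent variables.

**Markov's inequality.** Let $X=X(Y)\ge0$ be bounded, with $\mathbb EX>0$. Let $\Pi$ be the point mass at a parameter $\theta$ with $p_\theta\propto X^{1/\alpha}p_*$. Then $L_\theta^\alpha/\mathbb EL_\theta^\alpha=X/\mathbb EX$, and Theorem A says precisely that
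$$
\mathbb P(X>\mathbb EX/\zeta)\le\zeta .
$$
Taking $X$ to be the indicator of an event of probability just below $\zeta$ shows that the failure probability $\zeta$ is sharp.

**Gibbs' inequality.** Let $p_\theta=p_*$ for all $\theta$, and let $\Gamma$ contain a single fixed $Q$. Theorem A then says that $0\le\mathrm{KL}(Q\|\Pi)+\log(1/\zeta)$ for all $\zeta<1$. That is, $\mathrm{KL}(Q\|\Pi)\ge0$.

So every proof of Theorem A proves both inequalities. Section 3 uses only the first of them, the textbook proof of the second, and one exchange of integrals.

## 6. A by-product for ordinary variational Bayes

This section is not needed for Theorems A and B. Because (4) accepts any loss, it can handle all scales $\varepsilon$ at once.

**Theorem C.** *Let $\alpha=1$ and assume T. Put $J=\lfloor1/\delta\rfloor$ and $R=2^J\varepsilon_n^2$. With probability at least $1-4\delta$, for all $(Q,U)\in\Gamma$,*
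$$
\int\min(r,R)\,d\widehat Q\le3\varepsilon_n^2+\frac4{cn}\Psi_1(Q,U).
$$
*If moreover $\mathbb E\phi_\varepsilon\le e^{-cn\varepsilon^2}$ for all $\varepsilon\ge\varepsilon_n$, the same holds with $J=R=\infty$.*

*Proof.* We may assume $\delta\le1/2$, since otherwise the claim is empty. For integers $0\le j<J$, let $F_j,\phi_j$ be the sieve and test at $\varepsilon^2=2^j\varepsilon_n^2$. Put $\phi=\sup_j\phi_j$. In the first case $\mathbb E\phi\le J\delta^2\le\delta$. In the second, $\mathbb E\phi\le\sum_{j\ge0}\delta^{2^{j+1}}\le\delta$.

Let $\bar r=\min(r,R)$ and $\rho=\frac{cn}4(\bar r-3\varepsilon_n^2)$. As in Section 4,
$$
\mathbb E[(1-\phi)Z]\le\int e^\rho\,\mathbb E_\theta(1-\phi)\,d\Pi .
$$
On $\{\bar r\le\varepsilon_n^2\}$ we have $e^\rho\le\delta$. The rest of the parameter space is the union of the shells
$$
S_j=\{2^j\varepsilon_n^2<\bar r\le2^{j+1}\varepsilon_n^2\},\qquad 0\le j<J .
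$$
On $S_j$ we have $e^\rho\le\delta^{1-2^j}$. Using the test on $S_j\cap F_j$ and the prior bound on $S_j\setminus F_j$ gives
$$
\int_{S_j}\mathbb E_\theta(1-\phi)\,d\Pi\le2\delta^{2^{j+1}} .
$$
Hence
$$
\mathbb E[(1-\phi)Z]\le\delta+2\delta\sum_{j\ge0}\delta^{2^j}\le3\delta .
$$
By (6), $Z\le1$ with probability at least $1-4\delta$. Now apply (4) and minimality. ∎

In [1, Theorem 3.6], a prior mass condition supplies, with high probability, a pair with $\Psi_1=O(n\varepsilon_n^2)$. The risk truncated at level $R$ is then bounded by $O\big(\varepsilon_n^2(1+\log(R/\varepsilon_n))\big)$, for $R$ at most exponential in $n\varepsilon_n^2$. With the same pair, Theorem C gives $O(\varepsilon_n^2)$, and $R/\varepsilon_n^2$ is doubly exponential in $n\varepsilon_n^2$.

Zhang and Gao [12, Theorem 2.1] prove an untruncated bound in expectation. They assume the stronger type I error bound and a prior mass condition in a Rényi divergence of order greater than one.

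## References

1. Y. Yang, D. Pati and A. Bhattacharya. α-variational inference with statistical guarantees. *Ann. Statist.* 48 (2020), 886–905. arXiv:1710.03266.
2. T. Zhang. From ε-entropy to KL-entropy: analysis of minimum information complexity density estimation. *Ann. Statist.* 34 (2006). arXiv:math/0702653.
3. A. R. Barron and T. M. Cover. Minimum complexity density estimation. *IEEE Trans. Inform. Theory* 37 (1991), 1034–1054.
4. A. Bhattacharya, D. Pati and Y. Yang. Bayesian fractional posteriors. *Ann. Statist.* 47 (2019), 39–66.
5. P. Alquier and J. Ridgway. Concentration of tempered posteriors and of their variational approximations. *Ann. Statist.* 48 (2020), 1475–1497. arXiv:1706.09293.
6. D. Pati, A. Bhattacharya and Y. Yang. On statistical optimality of variational Bayes. *AISTATS* 2018. arXiv:1712.08983.
7. K. Ray and B. Szabó. Variational Bayes for high-dimensional linear regression with sparse priors. arXiv:1904.07150.
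8. X. Nguyen, M. J. Wainwright and M. I. Jordan. Estimating divergence functionals and the likelihood ratio by convex risk minimization. *IEEE Trans. Inform. Theory* 56 (2010), 5847–5861.
9. Y. Ohnishi and J. Honorio. Novel change of measure inequalities with applications to PAC-Bayesian bounds and Monte Carlo estimation. arXiv:2002.10678.
10. B. Rodríguez-Gálvez, R. Thobaben and M. Skoglund. More PAC-Bayes bounds: from bounded losses, to losses with general tail behaviors, to anytime validity. arXiv:2306.12214.
11. S. Ghosal, J. K. Ghosh and A. W. van der Vaart. Convergence rates of posterior distributions. *Ann. Statist.* 28 (2000), 500–531.
12. F. Zhang and C. Gao. Convergence rates of variational posterior distributions. *Ann. Statist.* 48 (2020). arXiv:1712.02519.
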